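# Exact conditions for positive work from a quantum heat engine, with or without encircling a Liouvillian exceptional point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-ion heat engine has been reported to deliver positive net work when its cycle encircles a Liouvillian exceptional point (LEP). We derive an exact identity for the work of this engine, valid at any drive strength and sweep speed. It proves that the work is positive for every turning point, speed and heating stroke, provided the cycle starts far enough below resonance. For the experimental drive, decay rates and turning point, with a fully relaxed heating stroke, it proves positivity at every speed and from every starting detuning. Encircling is not required, and an explicit cycle shows that it is not sufficient. For complete Landau-Zener passages we find the sharp upper and lower limits of the work. The output is positive for all compression and expansion speeds if and only if $\gamma_{\max}^2-\gamma_{\min}^2\ge 2\Omega^2$, where $\gamma_{\max}$ and $\gamma_{\min}$ are the two decay rates and $\Omega$ is the Rabi frequency.

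---

Quantum heat engines (QHEs) can be run with a single atom [1], and coherence in the engine or its baths can change their output [2]. A basic design question is which cycles produce work at all. For slow driving, geometric methods give the answer [3,4]. At finite speed the state lags behind the controls and oscillates, so even the sign of the work is hard to predict.

One proposed guide is the spectrum of the Liouvillian. At a Liouvillian exceptional point (LEP) two relaxation modes coalesce [5], which affects how a thermal machine relaxes [6] and how it performs [7]. Bu *et al.* [8] measured positive net work from a $^{40}$Ca$^+$ ion on a cycle around an LEP. From numerical scans of the turning point, they concluded that enclosing the LEP ensures positive work and that the work peaks near the LEP. The same platform later showed chiral engine and refrigerator operation on loops that miss the LEP [9], and chiral state transfer near an LEP was found to be transient [10]. To our knowledge, no criterion for positive work at arbitrary speed has been proved for this engine.

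The difficulty is that each work stroke is a Landau-Zener sweep with quantum jumps. The sweep is solvable if the decay removes population from the system [11]. When the population returns to the ground state, it is usually treated numerically [12].

In this Letter, we prove such criteria for the full Lindblad dynamics. We compare the compression with the time reverse of the expansion, an idea familiar from the theory of dissipated work [13]. This expresses the net work as a sum of squares plus a boundary term. The positivity observed in Ref. [8] then extends to all speeds and to cycles that do not enclose the LEP. For complete passages we obtain a necessary and sufficient condition. All results are analytical, and the numbers quoted come from substituting into our formulas.

We use the model of Ref. [8]. A qubit with $H=\Delta|2\rangle\langle2|+\frac{\Omega}{2}(|1\rangle\langle2|+|2\rangle\langle1|)$, where $\hbar=1$ and $\Omega>0$, decays from $|2\rangle$ to $|1\rangle$ at a rate $\gamma>0$. Let $P$ be the population of $|2\rangle$. The Bloch vector $\mathbf r=(x,y,2P-1)$ obeys

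$$\dot{\mathbf r}=\mathbf h\times\mathbf r-\gamma\Lambda(\mathbf r-\mathbf r_0),\tag{1}$$

with $\mathbf h=(\Omega,0,\Delta)$, $\mathbf r_0=(0,0,-1)$ and $\Lambda=\mathrm{diag}(\tfrac12,\tfrac12,1)$. The LEP in question lies at $\Delta=0$, $\gamma=4\Omega$. The steady state $\mathbf r_s(\Delta,\gamma)$ has

$$x_s=-\frac{4\Omega\Delta}{R},\quad y_s=\frac{2\Omega\gamma}{R},\quad P_s=\frac{\Omega^2}{R},\qquad R=\gamma^2+2\Omega^2+4\Delta^2.\tag{2}$$

The mixedness $D=1-|\mathbf r|^2=4P(1-P)-x^2-y^2$ is nonnegative, and Eq. (1) gives

$$\dot P=\tfrac12\Omega y-\gamma P,\qquad \dot D=\gamma(4P^2-D).\tag{3}$$

The distance between two solutions of Eq. (1) shrinks at a rate of at least $\gamma/2$, and Eq. (2) gives $|\partial_\Delta\mathbf r_s|\le4\Omega/R$. A sweep at speed $v$ that starts in the steady state therefore satisfies

$$|\mathbf r(t)-\mathbf r_s(t)|\le\int_0^t e^{-\gamma(t-t')/2}\,\frac{4\Omega v}{R(t')}\,dt'.\tag{4}$$

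The cycle has four strokes. We write $\gamma_-=\gamma_{\min}\le\gamma_+=\gamma_{\max}$.

1. Compression A→B starts in the steady state and raises $\Delta$ linearly from $\Delta_{\min}$ to $\Delta_{\max}$, at decay rate $\gamma_+$.
2. Heating B→C lowers the decay rate to $\gamma_-$ at fixed detuning. We call it *relaxed* if it ends in the steady state.
3. Expansion C→D brings $\Delta$ linearly back to $\Delta_{\min}$, at decay rate $\gamma_-$.
4. Cooling D→A restores $\gamma_+$ and the initial state.

The cycle encircles the LEP if $\Delta_{\min}<0<\Delta_{\max}$ and $\gamma_-<4\Omega<\gamma_+$. Until stated otherwise, both sweeps have the same speed $v$, as in the experiment. Each lasts $T=L/v$, where $L=\Delta_{\max}-\Delta_{\min}$. With $\uparrow$ and $\downarrow$ labeling compression and expansion, the net work defined in Ref. [8] is

$$W=-\oint P\,d\Delta=\int_{\Delta_{\min}}^{\Delta_{\max}}(P_\downarrow-P_\uparrow)\,d\Delta.\tag{5}$$

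Our first result is an identity for this quantity. Let $\mathbf p(\Delta)$ be the Bloch vector during compression. Let $\mathbf q(\Delta)$ be the Bloch vector during expansion, with the sign of its $y$ component reversed. Define $\Sigma=\gamma_++\gamma_-$, $\chi=(\gamma_+-\gamma_-)/\Sigma$, the positive definite product $\langle\mathbf a,\mathbf b\rangle=\mathbf a\cdot\Lambda\mathbf b$, and

$$K(\Delta)=\frac{|\mathbf p-\mathbf q|^2}{2\Sigma}+\frac{D_\uparrow}{4\gamma_+}+\frac{D_\downarrow}{4\gamma_-}\ \ge0.\tag{6}$$

*For all parameters and any states at A and C,*

$$W=\frac\chi2\int_{\Delta_{\min}}^{\Delta_{\max}}\langle\mathbf p-\mathbf q,\mathbf p-\mathbf q\rangle\,d\Delta+v\,[K(\Delta_{\max})-K(\Delta_{\min})].\tag{7}$$

To prove this, parametrize both vectors by $t=(\Delta-\Delta_{\min})/v$. Reversing time and reversing $y$ each change the sign of the precession term. Hence $\dot{\mathbf q}=\mathbf h\times\mathbf q+\gamma_-\Lambda(\mathbf q-\mathbf r_0)$. Both vectors precess about the same field, which drops out of their scalar products.

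Put $\mathbf u=\mathbf p-\mathbf r_0$ and $\mathbf w=\mathbf q-\mathbf r_0$, so that $\langle\mathbf r_0,\mathbf u\rangle=-2P_\uparrow$ and $\langle\mathbf r_0,\mathbf w\rangle=-2P_\downarrow$. Then

$$\begin{aligned}
\tfrac{d}{dt}|\mathbf p|^2&=-2\gamma_+(\langle\mathbf u,\mathbf u\rangle-2P_\uparrow),\\
\tfrac{d}{dt}|\mathbf q|^2&=2\gamma_-(\langle\mathbf w,\mathbf w\rangle-2P_\downarrow),\\
\tfrac{d}{dt}(\mathbf p\cdot\mathbf q)&=-\gamma_+(\langle\mathbf u,\mathbf w\rangle-2P_\uparrow)+\gamma_-(\langle\mathbf u,\mathbf w\rangle-2P_\downarrow).
\end{aligned}$$

Up to a constant, $K=\chi|\mathbf p|^2/(4\gamma_+)-\chi|\mathbf q|^2/(4\gamma_-)-\mathbf p\cdot\mathbf q/\Sigma$. Using $2\gamma_\pm/\Sigma=1\pm\chi$, we find

$$\dot K=-\frac\chi2\langle\mathbf u-\mathbf w,\mathbf u-\mathbf w\rangle+P_\downarrow-P_\uparrow.\tag{8}$$

Integration over $\Delta$ gives Eq. (7).

The only term in Eq. (7) that can be negative is $-vK(\Delta_{\min})$, and it can be eliminated. Define the times $\tau=1/\gamma_-+2/\Sigma$ and $\tau'=1/\gamma_-+6/\Sigma$. *Every cycle satisfies*

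$$W\ge\frac v\tau\int_0^T e^{-t/\tau}\,[K(\Delta_{\max})-\tau'P_\uparrow(t)]\,dt.\tag{9}$$

For the proof, note that $1/(4\gamma_+)\le1/(2\Sigma)$ and $1/(4\gamma_-)=1/(2\Sigma)+\chi/(4\gamma_-)$. Thus

$$K\le\frac{1-\mathbf p\cdot\mathbf q}{\Sigma}+\frac{\chi D_\downarrow}{4\gamma_-}.$$

Every state has $D\le4P$ and $x^2+y^2\le4P$. The latter gives $1-\mathbf p\cdot\mathbf q\le2P_\uparrow+2P_\downarrow+4\sqrt{P_\uparrow P_\downarrow}\le4(P_\uparrow+P_\downarrow)$. It follows that

$$K\le\tau(P_\downarrow-P_\uparrow)+\tau'P_\uparrow.$$

Now let $F(\Delta)=\int_\Delta^{\Delta_{\max}}(P_\downarrow-P_\uparrow)\,d\Delta'$. Equation (8) implies $F(\Delta)\ge v[K(\Delta_{\max})-K(\Delta)]$, and therefore

$$F-v\tau\,\frac{dF}{d\Delta}\ge v\,[K(\Delta_{\max})-\tau'P_\uparrow].$$

Multiply by $e^{-t/\tau}/\tau$ and integrate over $t$. Since $F(\Delta_{\max})=0$ and $F(\Delta_{\min})=W$, the result is Eq. (9).

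The bound survives laser phase noise modeled as pure dephasing. An extra constant decay rate $\Gamma$ of $x$ and $y$ adds $-\frac12\chi\Gamma(|\mathbf p_\perp|^2/\gamma_++|\mathbf q_\perp|^2/\gamma_-)$ to the right side of Eq. (8), where $\perp$ denotes the $x,y$ components. This term has the favorable sign, so Eq. (9) is unchanged. We set $\Gamma=0$ from now on.

Equation (9) gives two guarantees of positive work. The first covers every turning point. *Fix any $\Omega$, $v$, $\gamma_-\le\gamma_+$ and $\Delta_{\max}$. There is a $\Delta_*$ such that $W>0$ for all $\Delta_{\min}<\Delta_*$, whatever state the heating stroke leaves at C.*

To see this, take $T\ge1/\gamma_+$. Equations (3) and (6) give $K(\Delta_{\max})\ge e^{-1}\int_{T-1/\gamma_+}^TP_\uparrow^2\,dt$. The integral cannot vanish, because $\dot y=\Omega$ in the ground state. Its minimum over the compact set of states at time $T-1/\gamma_+$ yields $K(\Delta_{\max})\ge K_0>0$, with $K_0$ independent of $\Delta_{\min}$ and of the state at C.

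While $\Delta\le0$, $R$ decreases during compression. Equation (4) then gives $y\le(1+4v/\gamma_+^2)y_s$, and Eq. (3) gives $P_\uparrow\le(1+4v/\gamma_+^2)P_s$. We use this for $\Delta\le\Delta_{\min}/2$, and $P_\uparrow\le1$ afterwards. Equation (9) becomes

$$\frac Wv\ge K_0(1-e^{-T/\tau})-\tau'\left[\Big(1+\frac{4v}{\gamma_+^2}\Big)\frac{\Omega^2}{\Delta_{\min}^2}+e^{-|\Delta_{\min}|/(2v\tau)}\right].\tag{10}$$

The right side tends to $K_0$ as $\Delta_{\min}\to-\infty$, which proves the statement.

The second guarantee covers every speed and every starting detuning. Suppose the heating is relaxed, and write $P_C=P_s(\Delta_{\max},\gamma_-)$ and $\bar P=\Omega^2/\gamma_+^2$. *For all $v$ and all $\Delta_{\min}<\Delta_{\max}$,*

$$W\ge vK_*\,(1-e^{-T/\tau}),\qquad K_*=\frac{P_C^2}{\gamma_-}+\frac{2\,[\max(P_C-\bar P,0)]^2}{\Sigma}-\tau'\bar P.\tag{11}$$

Indeed, Eq. (3) gives $\dot P_\uparrow\le\Omega\sqrt{P_\uparrow}-\gamma_+P_\uparrow$. Since $P_\uparrow$ starts below $\bar P$, it never exceeds $\bar P$. A steady state has $D=4P^2$. Keeping only $D_\downarrow$ and the third component of $\mathbf p-\mathbf q$ in Eq. (6), we obtain Eq. (11) from Eq. (9).

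The constant $K_*$ depends on neither $v$ nor $\Delta_{\min}$. The encircling cycle of Ref. [8] has $\Omega/2\pi=29$ kHz, $\gamma_-=0.13\ \mu\mathrm s^{-1}$, $\gamma_+=0.8\ \mu\mathrm s^{-1}$ and $\Delta_{\max}/2\pi=10$ kHz. These values give $P_C=0.335$, $\bar P=0.0519$ and

$$K_*\simeq(0.864+0.172-0.734)\ \mu\mathrm s>0.$$

With relaxed heating, the positive work measured at one speed and one starting detuning therefore holds at all of them.

The constant stays positive for $|\Delta_{\max}|/2\pi\le14$ kHz. The negative half of this interval consists of cycles that miss the LEP. It is also positive for $\Delta_{\max}=0$, any $\gamma_+>2\Omega$ and small enough $\gamma_-$. This includes cycles whose decay rate never reaches $4\Omega$.

We next show that encircling alone guarantees nothing. With relaxed heating and $P_A=P_s(\Delta_{\min},\gamma_+)$, we have

$$|W-L(P_C-P_A)|\le\Omega L^2T^2/33.\tag{12}$$

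Each sweep starts in a steady state, whose transverse length is $\sqrt{4P_s(1-2P_s)}\le1/\sqrt2$. Equation (1) then gives $|\mathbf r(t)-\mathbf r(0)|\le vt^2/(2\sqrt2)$, and Eq. (3) gives $|P(t)-P(0)|\le\Omega vt^3/(12\sqrt2)$. Integration over both sweeps yields the coefficient $\sqrt2/48<1/33$.

Now keep the experimental drive and decay rates, but let $\Delta/2\pi$ run from $-10$ to $290$ kHz. This cycle encircles the LEP in the same direction as the experimental one. It has $P_C-P_A<-0.043$, while $\Omega LT^2/33<0.042$ for $T\le2\ \mu$s. Its net work at these speeds is strictly negative.

Equation (12) also accounts for a peak of the work near $\Delta_{\max}=0$. For $\Delta_{\min}<0$, the fast-sweep work $L(P_C-P_A)$ has positive slope in $\Delta_{\max}$ whenever $\Delta_{\max}\le0$. At its maximum, $8L\Delta_{\max}=(1-P_A/P_C)(\gamma_-^2+2\Omega^2+4\Delta_{\max}^2)$. The maximum thus lies in the interval

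$$0<\Delta_{\max}<\frac{\gamma_-^2+2\Omega^2}{8|\Delta_{\min}|}.\tag{13}$$

In this limit the peak is set by the atomic resonance. It is present whether or not $4\Omega$ lies between the two decay rates.

The conditions above are sufficient. We can find the exact condition for complete passages, meaning the limit $\Delta_{\min}\to-\infty$, $\Delta_{\max}\to+\infty$ with relaxed heating. We now allow independent speeds $v_\uparrow$ and $v_\downarrow$.

Let $I(\gamma,v)=\int_{-\infty}^\infty P\,d\Delta$ for the bounded solution of Eq. (1) with $\Delta=vt$. By Eq. (4) and the contraction property, this integral is finite and the finite-window integrals converge to it. Equation (1) is invariant under $(\Delta,x)\to(-\Delta,-x)$, so the direction of a complete sweep does not matter. Hence

$$W=I(\gamma_-,v_\downarrow)-I(\gamma_+,v_\uparrow).\tag{14}$$

*The function $I$ is strictly decreasing in $\gamma$ and strictly increasing in $v$, with*

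$$\lim_{v\to0}I=\frac{\pi\Omega^2}{2\sqrt{\gamma^2+2\Omega^2}},\qquad\lim_{v\to\infty}I=\frac{\pi\Omega^2}{2\gamma}.\tag{15}$$

The decrease in $\gamma$ follows from Eq. (7), since $K(\pm\infty)=0$. It is strict because $\mathbf p\equiv\mathbf q$ would force $\mathbf p\equiv\mathbf r_0$, which does not solve Eq. (1). The increase in $v$ and the two limits are proved in the Supplemental Material below.

Every complete cycle with $\gamma_-<\gamma_+$ and $v_\downarrow\ge v_\uparrow$ therefore produces work. For arbitrary speeds,

$$\frac{1}{\sqrt{\gamma_-^2+2\Omega^2}}-\frac1{\gamma_+}\;<\;\frac{2W}{\pi\Omega^2}\;<\;\frac1{\gamma_-}-\frac1{\sqrt{\gamma_+^2+2\Omega^2}}.\tag{16}$$

Both bounds are sharp. Slow compression with fast expansion approaches the upper one, and the opposite choice approaches the lower one. In particular, *a complete cycle delivers positive work for all pairs of speeds if and only if*

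$$\gamma_+^2-\gamma_-^2\ge2\Omega^2.\tag{17}$$

This condition neither implies nor follows from encircling. The rates $(\gamma_-,\gamma_+)=(\Omega,2\Omega)$ satisfy it without enclosing the LEP. The rates $(3.9\Omega,4.1\Omega)$ enclose the LEP and violate it. Complete passages with the drive and decay rates of Ref. [8] give $18\ \mathrm{kHz}<W/2\pi<54\ \mathrm{kHz}$ at all speeds.

Our results concern the Markovian two-level model and the rotating-frame work of Ref. [8]. The energy is supplied by the laser, as in Sisyphus amplification [14], so positive work at $\gamma_-=\gamma_+$ does not conflict with the second law. For finite windows we have not found a condition that is both necessary and sufficient. The small cycle of Ref. [8], for which slightly negative work was reported, has $K_*<0$, so Eq. (11) does not decide its sign.

In conclusion, the net work of the single-ion QHE is a weighted squared distance between the compression and the time-reversed expansion, plus a boundary term. This identity proves positive output on large families of cycles, with or without the LEP. For complete passages, the sharp limits of the work are given by Eq. (16), and Eq. (17) replaces encircling as the condition for positive work at all speeds. Both the encircling cycle with negative work and the dependence on the two speeds could be tested with the controls of the existing experiment.

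## Supplemental Material

### I. Exact expression for a complete passage

Let $g=\gamma/2$, $\hat y(k)=\int y\,e^{-ik\Delta}d\Delta$, and likewise for $x$ and $P$. By Eqs. (2) and (4), $y$ and $P$ are integrable, so their transforms are bounded and continuous. With $s=g+ivk$, Eq. (1) becomes, in the sense of distributions,

$$s\hat x=-i\partial_k\hat y,\qquad s\hat y=i\partial_k\hat x-2\Omega\hat P+2\pi\Omega\,\delta(k),\qquad(s+g)\hat P=\tfrac12\Omega\hat y.$$

Eliminating $\hat x$ and $\hat P$ gives

$$-\partial_k\big(s^{-1}\partial_k\hat y\big)+\Big(s+\frac{\Omega^2}{s+g}\Big)\hat y=2\pi\Omega\,\delta(k).\tag{S1}$$

Integral transforms have been used for linear sweeps since Majorana [15]. Here we continue the transformed equation to real $s$, where its coefficients are real. In the variable $\xi=s^2/(2v)$, the homogeneous equation is

$$\psi_{\xi\xi}+N\psi=0,\qquad N=1+V,\qquad V=\frac{\Omega^2}{s(s+g)}.\tag{S2}$$

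It has no finite singularities in $\mathrm{Re}\,s\ge g$. By the theory of irregular singular points [16], it has a solution

$$\psi=s^{i\Omega^2/(2v)}e^{i\xi}\,[1+O(1/s)],\qquad0\le\arg s\le\pi/2,$$

where the bracket has a termwise differentiable asymptotic series in $1/s$. Along $s=g+ivk$ with $k\to+\infty$, this solution decays as $e^{-gk}$, while an independent one grows as $e^{gk}$. Hence $\hat y\propto\psi$ for $k\ge0$.

Since $\hat y(-k)=\hat y(k)^*$, the jump condition in Eq. (S1) reads $\hat y(0)\,\mathrm{Im}(\psi_\xi/\psi)|_{s=g}=\pi\Omega$. On the real half-line $s\ge g$, the Wronskian $\mathrm{Im}(\psi^*\psi_\xi)$ is constant and equals 1. Using $I=\hat P(0)=\Omega\hat y(0)/(2\gamma)$, we obtain

$$I(\gamma,v)=\frac{\pi\Omega^2}{2\gamma}\,|\psi|^2_{s=g}.\tag{S3}$$

From now on $s\ge g$ is real. Define $\zeta=\int_g^s s_1\sqrt{N(s_1)}\,ds_1$, $\lambda=1/v$ and $\phi=N^{1/4}\psi$. With primes denoting $d/d\zeta$, Eq. (S2) becomes

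$$\phi''+(\lambda^2-U)\phi=0,\qquad U=\frac{\kappa^2}4-\frac{\kappa'}2,\qquad\kappa=-\tfrac12(\ln N)'.\tag{S4}$$

The potential $U$ is independent of $v$ and is $O(\zeta^{-3})$. Up to a constant phase, $\phi$ is the Jost solution, $\phi\sim e^{i\lambda\zeta}$. With $M=|\phi|^2$,

$$I=\frac{\pi\Omega^2\,M(0)}{2\sqrt{\gamma^2+2\Omega^2}}.\tag{S5}$$

### II. The potential is decreasing and convex

Put $\vartheta=-s\,d/ds$ and $c=1/(s^2\sqrt N)$, so that $-d/d\zeta=c\,\vartheta$. Define

$$\eta=\frac g{s+g}\in(0,\tfrac12],\qquad m=\frac{2-\eta}N,$$

$$\alpha=1+\frac\eta2,\qquad\beta=1+\frac{\eta^2}{4-2\eta},\qquad\sigma=2-\frac\eta{2-\eta}.$$

Then $\kappa=cmV/2>0$, and direct differentiation gives

$$\vartheta\eta=\eta(1-\eta),\quad\vartheta m=m(m-\sigma),\quad\vartheta\ln c=\alpha+\frac m2,\quad\vartheta\ln\kappa=\beta+\frac{3m}2.$$

Write $(-d/d\zeta)^n\kappa=c^n\kappa B_n$. Then $B_0=1$ and

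$$B_{n+1}=\Big[n\alpha+\beta+\frac{n+3}2\,m\Big]B_n+\vartheta B_n.$$

This gives $B_1=\beta+3m/2$ and $B_2=b_0+b_1m+9m^2/2$, where

$$b_0=(\alpha+\beta)\beta+\eta(1-\eta)\frac{d\beta}{d\eta},\qquad b_1=2\beta+\frac32(\alpha+\beta-\sigma).$$

On $(0,\frac12]$, both $b_0$ and $b_1$ are at least 2 and increase with $\eta$. Since $\vartheta m\ge-2m$, it follows that $\vartheta B_2\ge-2b_1m-18m^2$. Using $2\alpha+\beta\ge3$, we find

$$B_3\ge3b_0+b_1m+\Big(\frac{27}2+\frac52b_1-18\Big)m^2>0.$$

Thus $\kappa'<0$, $\kappa''>0$ and $\kappa'''<0$. By Eq. (S4), $U'<0$ and $U''>0$.

### III. Monotonicity in the sweep speed

We first show that $M$ decreases. Results of this kind for the modulus of an oscillatory solution go back to Hartman [17], and we give a direct argument for our case.

By Eq. (S4), the function $f=-M'$ satisfies

$$f''+4(\lambda^2-U)f=-2U'M.$$

In the asymptotic series in $1/s$, the terms $f''$ and $Uf$ are of higher order than $f$. Hence $f\sim-U'/(2\lambda^2)$, which is positive at large $\zeta$. The function

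$$G=\tfrac12f'^2+2(\lambda^2-U)f^2+2U'Mf$$

vanishes at infinity and obeys $G'=2U''Mf-4U'f^2$. By Sec. II, $G'>0$ wherever $f>0$.

If $f$ had a largest zero $\zeta_1$, this would force $G(\zeta_1)<0$. But $G(\zeta_1)=f'(\zeta_1)^2/2\ge0$. So $f>0$ everywhere, and $M$ decreases strictly to 1.

Next, differentiating Eq. (S4) with respect to $\lambda$ gives

$$\big[\phi^2\,\partial_\lambda(\phi'/\phi)\big]'=-2\lambda\phi^2.\tag{S6}$$

The function $j=e^{-i\lambda\zeta}\phi$ solves the Volterra equation

$$j(\zeta)=1+\int_\zeta^\infty\frac{e^{2i\lambda(\zeta_1-\zeta)}-1}{2i\lambda}\,U(\zeta_1)j(\zeta_1)\,d\zeta_1.$$

Because $\int(1+\zeta)|U|\,d\zeta<\infty$, this equation can be differentiated in $\lambda$, and $\partial_\lambda j$ and $\partial_\lambda j'$ vanish at infinity. Hence $\partial_\lambda(\phi'/\phi)\to i$.

Let $\theta$ be the phase of $\phi$ measured from $\zeta=0$. Then $\theta'=\mathrm{Im}(\phi'/\phi)=\lambda/M$. Integrate Eq. (S6), divide out the phase of $\phi(0)^2$, and take the imaginary part:

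$$M(0)\,\partial_\lambda\frac{\lambda}{M(0)}=\lim_{\Theta\to\infty}\Big[\cos2\Theta+2\int_0^\Theta M^2\sin2\theta\,d\theta\Big].$$

By Eq. (S5) and $\lambda=1/v$, this is

$$v\,\partial_v\ln I=2\int_0^\infty(M^2-1)\sin2\theta\,d\theta.\tag{S7}$$

Since $M^2-1$ decreases strictly to zero, each positive half-period of the sine outweighs the negative one that follows. Therefore $\partial_vI>0$.

### IV. Slow and fast limits

Integrating Eq. (4) over a complete passage gives $\int|\mathbf r-\mathbf r_s|\,d\Delta\le(2v/\gamma)\int(4\Omega/R)\,d\Delta$. As $v\to0$, $I$ therefore tends to $\int P_s\,d\Delta$, which is the first limit in Eq. (15).

For the second limit, take $v>g^2/2$, so that $s=g$ corresponds to $\xi_0=g^2/(2v)<1$. Since $N$ decreases, Eq. (S2) shows that $|\psi|^2+|\psi_\xi|^2/N$ increases to its limit 2. Also $V\le\Omega^2/(2v\xi)$. The quantity $E=|\psi|^2+|\psi_\xi|^2$ thus satisfies $E(1)\le2[1+\Omega^2/(2v)]$ and $|E_\xi|\le VE$. The unit Wronskian gives $|\psi||\psi_\xi|\ge1$. At $\xi_0$ we conclude that

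$$2\le|\psi|^2+|\psi|^{-2}\le E(\xi_0)\le2\Big(1+\frac{\Omega^2}{2v}\Big)\Big(\frac{2v}{g^2}\Big)^{\Omega^2/(2v)}.$$

The right side tends to 2 as $v\to\infty$. Hence $|\psi|^2_{s=g}\to1$, and Eq. (S3) gives the second limit in Eq. (15).
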